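\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\II}{\mathbb{I}}
\newcommand{\T}[1]{\llbracket #1\rrbracket}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sie}{\mathcal{S}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\into}{\hookrightarrow}

\begin{document}

\title{When is the Segal condition enough for Sierpi\'nski completeness?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pugh and Sterling proved that a based Segal complete set cannot distinguish the Sierpi\'nski cone of a type $Z$ from its partial map classifier. Bakke, Sterling, Williams and Ye removed the restriction to sets, and showed that the ordinary Segal condition is too weak in general. We show that it is nevertheless enough in two situations. In homotopy type theory, over any consistent interval, it is enough whenever $Z$ is flabby, for instance a lifting algebra. It is enough for \emph{every} $Z$ when the Segal type is closed, or is a fibre of a closed inner map, in a class of $\infty$-toposes that includes the simplicial and Dedekind cubical models. We determine exactly which presheaf models over sober dcpos have this property; over finite posets, the criterion is the existence of binary joins. Finally, we replace the assumptions on the interval in Pugh and Sterling's main corollary by necessary and sufficient ones.
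\end{abstract}

\section{Introduction}

\subsection{Two ways to adjoin a least element}

Synthetic domain theory and synthetic higher category theory both start from an interval $\II$ and single out their objects of interest by orthogonality laws. The most basic law is the \emph{Segal condition}, which makes paths composable~\cite{RS}.

The interval offers two ways to adjoin a least element to a type $Z$. The \emph{Sierpi\'nski cone} $Z_\bot$ is a colimit, so it is easy to map out of. The \emph{partial map classifier} $L(Z)$ is easy to map into. A type $C$ is \emph{Sierpi\'nski complete} when it is local for all the comparison maps $\sigma_Z\colon Z_\bot\to L(Z)$. A function $L(Z)\to C$ may then be defined by cases on whether its argument is defined.

\subsection{Based Segal completeness}

Pugh and Sterling~\cite{PS} introduced a fibrewise strengthening of the Segal condition, called \emph{based Segal completeness}. Their main theorem says that based Segal complete sets are Sierpi\'nski complete. Their main corollary says that these sets form a reflective subuniverse, closed under $L$, in which $L(Z)$ is the Sierpi\'nski cone. The corollary assumes that $\II$ is a distributive lattice with internal sums, the disjunction property and Phoa's principle.

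Bakke, Sterling, Williams and Ye~\cite{BSWY} extended the theorem to untruncated types. They also proved that, for a non-degenerate interval, ``based Segal'' cannot simply be replaced by ``Segal''. Their counterexample depends on a variable $j:\II$. This leaves two questions. When does the ordinary Segal condition suffice? And which assumptions on the interval are needed?

\subsection{Outline of this paper}

\subsubsection{The Segal condition for flabby types}
We prove that if $Z\to L(Z)$ has a retraction, then \emph{every} Segal type is local for $\sigma_Z$ (Theorem~\ref{thm:flabby}). This holds in plain homotopy type theory, at every truncation level, for any consistent interval.

\subsubsection{The Segal condition for closed types}
Our main result is that every \emph{closed} Segal type, and every fibre of a closed inner map, is Sierpi\'nski complete in any $\infty$-topos where the \emph{tame} maps into $\II$ separate (Theorem~\ref{thm:closed}). The type $Z$ is arbitrary and may depend on parameters. This covers simplicial objects in any $\infty$-topos, the models of triangulated type theory~\cite{GWB24,GWB26} with Phoa's principle, and sheaves on the domain $\omega+1$.

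For presheaves on a category of sober dcpos, the hypothesis is also necessary, and we translate it into order theory (Theorem~\ref{thm:converse}). Over finite posets, closed Segal types are Sierpi\'nski complete if and only if every poset in the site has binary joins.

\subsubsection{Exact assumptions on the interval}
A reflective subuniverse as in Pugh and Sterling's corollary exists if and only if $\II$ is based Segal complete (Theorem~\ref{thm:exists}). Their particular subuniverse is closed under $L$ if and only if, in addition, $\II$ satisfies one elementary law (Theorem~\ref{thm:closure}). Neither joins nor Phoa's principle are required.

\subsubsection{Comparison with earlier work}
Bakke et al.\ point out that the classifying property of the cone can hold globally, as it does for simplicial sets. Indeed, for complete Segal spaces our main result is a type-theoretic reading of the classical equivalence between mapping cylinders and relative joins~\cite[\S5.2.4]{Kerodon}. We know of no earlier treatment of the other models or of the converse, which shows that the phenomenon depends on the site.

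Corollary~\ref{cor:based} is essentially the theorem of Bakke et al. We include a proof because we need it for maps and for intervals without joins. Exhibiting a map as a retract of a product with the inner horn is a technique of Joyal~\cite[Prop.~2.3.2.1]{HTT}, used in type theory in~\cite{RS,JKL}. We borrow the word ``flat'' from Lurie's flat inner fibrations~\cite[\S B.3]{HA}.

\section{Intervals and left classes}

We work in univalent foundations with pushouts~\cite{HoTT}. The exceptions are \S\ref{sec:closed}, \S\ref{sec:converse} and the examples of \S\ref{sec:interval}, which concern models and use a classical metatheory.

\subsection{The interval and its shapes}

\begin{definition}
An \emph{interval} is a set $\II$ with a meet semilattice structure $(\sqcap,\sqsubseteq)$, a least element $0$ and a greatest element $1$, such that $0\neq1$. We call it a \emph{lattice} if it has binary joins $\sqcup$ over which meets distribute.
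\end{definition}

Write $\T{i}$ for the proposition $i=1$. The interval is \emph{conservative} if $\T{i}\to\T{j}$ implies $i\sqsubseteq j$. It is a \emph{dominance} if, moreover, $\sum_{p:\T j}\T{b(p)}$ has the form $\T{k}$ for all $j:\II$ and $b\colon\T j\to\II$. A lattice has the \emph{disjunction property} if $\T{i\sqcup j}$ implies $\T i\lor\T j$. It satisfies \emph{Phoa's principle} if $\alpha(i)=\alpha(0)\sqcup(i\sqcap\alpha(1))$ for all $\alpha\colon\II\to\II$. We assume none of these unless stated.

The triangle and its inner horn are
\begin{align*}
\Delta^2&:\equiv\{(s,t):\II^2\mid s\sqsupseteq t\},\\
\Lambda&:\equiv\{(s,t):\Delta^2\mid t=0\lor s=1\}.
\end{align*}
The fibre of the inclusion $h\colon\Lambda\into\Delta^2$ over $s=j$ is the inclusion $h_j$ of $\T j_\bot:\equiv\{i\mid i=0\lor j=1\}$ into $\II/j:\equiv\{i\mid i\sqsubseteq j\}$.

For a type $Z$, and with $*$ denoting the join of types, put
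\[
\textstyle L(Z):\equiv\sum_{i:\II}Z^{\T i},\qquad Z_\bot:\equiv\sum_{i:\II}(i=0)*Z .
\]
Then $Z_\bot$ is the pushout over $\II$ of $\{0\}\gets\{0\}\times Z\to\II\times Z$~\cite[\S III-A]{PS}. The type $Z^{\T i}$ is contractible when $i=0$. Hence the map $Z\to Z^{\T i}$ forming constant functions extends uniquely to $\sigma_{Z,i}\colon(i=0)*Z\to Z^{\T i}$. The sum of these maps is $\sigma_Z$. The unit $\eta\colon Z\to L(Z)$ sends $z$ to $(1,\lambda\_.z)$.

\subsection{Orthogonality}

For $f\colon B\to A$ and $p\colon Y\to X$, write $f\perp p$ when the \emph{gap map} $Y^A\to Y^B\times_{X^B}X^A$ is an equivalence. A type $C$ is \emph{$f$-local} when $f\perp(C\to1)$. For fixed $p$, the class of maps $f$ with $f\perp p$ has the following standard properties; see~\cite{RSS,BW}.
\begin{enumerate}
\item[(L1)] It contains the equivalences and is closed under composition. If it contains $f$ and $g\circ f$, it contains $g$.
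\item[(L2)] It is closed under retracts and cobase change.
\item[(L3)] It is closed under sums of families, and so under products with a type.
\end{enumerate}
The union of two subtypes is their pushout over their intersection. So (L2) gives:
\begin{enumerate}
\item[(L4)] If $B,O$ are subtypes of a type and $B\cap O\into O$ is in the class, then so is $B\into B\cup O$.
\end{enumerate}
To show that $B\into A$ is a retract of $B'\into A'$, it suffices to give maps $A\to A'\to A$ that compose to the identity and respect the subtypes.

\begin{definition}
A type is \emph{Segal} if it is $h$-local, \emph{based Segal} if it is $h_j$-local for all $j$, and \emph{Sierpi\'nski complete} if it is $\sigma_Z$-local for all $Z$. A map $p$ is \emph{inner} if $h\perp p$. A map $f$ is \emph{inner anodyne} if $f\perp p$ for all inner $p$.
\end{definition}

Inner anodyne maps satisfy (L1)--(L4). Based Segal types are Segal by (L3). For $j\colon\Gamma\to\II$ we write
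\[
\textstyle h[j]\colon\sum_{\gamma:\Gamma}\T{j\gamma}_\bot\into\sum_{\gamma:\Gamma}\II/j\gamma
\]
for the sum of the maps $h_{j\gamma}$. It is the pullback of $h$ along $j$.

\section{The comparison map vs.\ the inner horn}

We first reduce $\sigma_Z$ to a \emph{single} pullback of $h$.

\begin{lemma}\label{lem:contraction}
Let $f_i\colon B_i\to A_i$ be a family of maps indexed by $i:\II$, such that $f_0$ and $f_1$ are equivalences. For $j\sqsupseteq i$, suppose given a commutative square $\rho_{ji}$ from $f_j$ to $f_i$, and suppose that both components of each $\rho_{jj}$ are equivalences. Let $f\colon B\to A$ be the sum of the family, with projections $\pi_B,\pi_A$ to $\II$. If $h[\pi_B]\perp p$ and $h[\pi_A]\perp p$, then $f\perp p$.
\end{lemma}

\begin{IEEEproof}
Write $h[\pi_A]$ as $A_\Lambda\into A_\Delta$, where $A_\Delta=\sum_{(j,i):\Delta^2}A_j$, and likewise for $B$. Consider
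\[
g\colon B_\Delta\sqcup_{B_\Lambda}A_\Lambda\to A_\Delta .
\]
The inclusion of $A_\Lambda$ into the pushout is a cobase change of $h[\pi_B]$, and its composite with $g$ is $h[\pi_A]$. So $g\perp p$. We show that $f$ is a retract of $g$.

Fix $(j,i):\Delta^2$ and let $\phi$ be the proposition $i=0\lor j=1$. The part of $g$ over $(j,i)$ is
\[
g_{ji}\colon B_j\sqcup_{\phi\times B_j}(\phi\times A_j)\to A_j .
\]
The left injection and the identity of $A_j$ form a square $\iota_{ji}$ from $f_j$ to $g_{ji}$. By the universal property of the pushout over $A_i$, we can extend $\rho_{ji}$ along $\iota_{ji}$ to a square from $g_{ji}$ to $f_i$ by giving a function from $\phi$ to the type of diagonal fillers of $\rho_{ji}$.

That type is contractible if $i=0$, since $f_i$ is then an equivalence. It is contractible if $j=1$, since $f_j$ is then an equivalence. Contractibility is a proposition, so it follows from $\phi$, and the extension exists.

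Summing the squares $\iota_{jj}$ over the diagonal $\II\to\Delta^2$ gives a square from $f$ to $g$. Summing the extensions over $(j,i)\mapsto i$ gives a square from $g$ to $f$. The components of the composite are the sums of those of the $\rho_{jj}$, so they are equivalences.
\end{IEEEproof}

\begin{lemma}\label{lem:sigma}
Let $\pi\colon L(Z)\to\II$ be the projection. If $p$ is inner and $h[\pi]\perp p$, then $\sigma_Z\perp p$.
\end{lemma}

\begin{IEEEproof}
We apply Lemma~\ref{lem:contraction} to $f_i:\equiv\sigma_{Z,i}$. The map $f_0$ is between contractible types, and $f_1$ is equivalent to the identity of $Z$.

If $j\sqsupseteq i$, then $j=0$ implies $i=0$, and $\T i$ implies $\T j$. This gives maps $(j=0)*Z\to(i=0)*Z$ and $Z^{\T j}\to Z^{\T i}$, which are identities when $i=j$. The resulting square commutes on $Z$. It therefore commutes, because $Z^{\T i}$ is contractible when $j=0$.

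It remains to treat the projection $\pi_B\colon Z_\bot\to\II$. Pullback preserves the pushout that describes $Z_\bot$ over $\II$, and $h_0$ is an equivalence. Hence $h[\pi_B]$ is a cobase change of $Z\times h$, and $h[\pi_B]\perp p$.
\end{IEEEproof}

\begin{corollary}[cf.\ Bakke et al.~\cite{BSWY}]\label{cor:based}
If $h_j\perp p$ for all $j$, then $\sigma_Z\perp p$ for all $Z$. Conversely, $h_j$ is a retract of $\sigma_{\T j}$. In particular, a type is based Segal if and only if it is Sierpi\'nski complete.
\end{corollary}

\begin{IEEEproof}
The first claim follows from (L3) and Lemma~\ref{lem:sigma}. For the second, $L\T j=\{i\mid\T i\to\T j\}$ retracts onto $\II/j$ by $i\mapsto i\sqcap j$, and this fixes $\T j_\bot$.
\end{IEEEproof}

\section{Flat maps into the interval}

\begin{definition}
A map $j\colon\Gamma\to\II$ is \emph{flat} if $h[j]$ is inner anodyne.
\end{definition}

We give a sufficient condition for flatness. Informally, it asks that the open subspace $\T{j\gamma}$ have finitely many pieces, and that each point of $\Gamma$ can be moved towards any of them. For $s:\II^n$, write $\bigsqcup s$ for $s_1\sqcup\dots\sqcup s_n$.

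\begin{definition}\label{def:tame}
Let $\II$ be a lattice. A map $j\colon\Gamma\to\II$ is \emph{tame} if there are $n\geq0$ and maps $e\colon\Gamma\to\II^n$ and ${\oplus}\colon\Gamma\times\II^n\to\Gamma$ such that, for all $\gamma$ and $s$,
\[
\textstyle j\gamma=\bigsqcup e(\gamma),\quad \gamma\oplus e(\gamma)=\gamma,\quad j(\gamma\oplus s)\sqsupseteq\bigsqcup s .
\]
The case $n=1$ makes sense for any interval.
\end{definition}

Write a point of $(\Delta^2)^n$ as $(s,t)$ with $s,t:\II^n$, and put
\[
\textstyle K_n:\equiv\{(s,t):(\Delta^2)^n\mid\bigsqcup t=0\lor\bigsqcup s=1\}.
\]
In particular $K_1=\Lambda$.

\begin{lemma}\label{lem:K}
If $\II$ is a lattice, then $K_n\into(\Delta^2)^n$ is inner anodyne.
\end{lemma}

\begin{IEEEproof}
Let $F_k$ be the subset where $s_k=1$. For $0\le m\le n$, put $E^n_m:\equiv\Lambda^n\cup F_1\cup\dots\cup F_m$. We show that $E^n_m\into(\Delta^2)^n$ is inner anodyne, by induction on $n$ and then on $m$.

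For $m=0$ this follows from (L1) and (L3). For $m\geq1$, the inclusion $F_m\cap E^n_{m-1}\into F_m$ is isomorphic to the product of $\II$ with $E^{n-1}_{m-1}\into(\Delta^2)^{n-1}$. So $E^n_{m-1}\into E^n_m$ is inner anodyne by (L4), and the claim follows by (L1).

The set $D:\equiv E^n_n$ consists of the points where all $t_k$ are $0$ or some $s_k$ is $1$. Let $O$ be the subset where $\bigsqcup s=1$, so that $K_n=D\cup O$. The maps
\[
x\mapsto(x,x),\qquad((s',t'),(s,t))\mapsto(s'\sqcup s,t)
\]
exhibit $D\cap O\into O$ as a retract of $O\times D\into O\times(\Delta^2)^n$. Hence $D\into K_n$ is inner anodyne by (L4), and (L1) completes the proof.
\end{IEEEproof}

\begin{theorem}\label{thm:tame}
Tame maps are flat. For $n=1$ this holds over any interval.
\end{theorem}

\begin{IEEEproof}
Let $A:\equiv\sum_\gamma\II/j\gamma$. Define $A\to\Gamma\times(\Delta^2)^n\to A$ by
\begin{align*}
(\gamma,i)&\mapsto\bigl(\gamma,\,(e_k\gamma,\ i\sqcap e_k\gamma)_{k\le n}\bigr),\\
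(\gamma,(s,t))&\mapsto\textstyle(\gamma\oplus s,\ \bigsqcup t).
\end{align*}
The second map lands in $A$ because $\bigsqcup t\sqsubseteq\bigsqcup s\sqsubseteq j(\gamma\oplus s)$. The composite sends $(\gamma,i)$ to $(\gamma\oplus e(\gamma),\,i\sqcap j\gamma)=(\gamma,i)$.

If $i=0$ or $j\gamma=1$, the first map lands in $\Gamma\times K_n$. If $(s,t)\in K_n$, then $\bigsqcup t=0$ or $j(\gamma\oplus s)=1$. So $h[j]$ is a retract of $\Gamma\times K_n\into\Gamma\times(\Delta^2)^n$, and Lemma~\ref{lem:K} applies. For $n=1$ neither joins nor that lemma are used.
\end{IEEEproof}

\begin{lemma}\label{lem:poly}
If $\II$ is a lattice and $S_1,\dots,S_n\subseteq\{1,\dots,m\}$, then the polynomial $j(x)=\bigsqcup_k\bigsqcap_{l\in S_k}x_l$ is a tame map $\II^m\to\II$.
\end{lemma}

\begin{IEEEproof}
Put $e_k(x):\equiv\bigsqcap_{l\in S_k}x_l$, and let $(x\oplus s)_l$ be the join of $x_l$ with all $s_k$ such that $l\in S_k$. Since $e_k(x)\sqsubseteq x_l$ for $l\in S_k$, we have $x\oplus e(x)=x$. Moreover $e_k(x\oplus s)\sqsupseteq s_k$.
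\end{IEEEproof}

\section{Main results on Segal types}

\subsection{Cones on flabby types}

Following Escard\'o~\cite{Escardo}, but for open propositions only, call $Z$ \emph{flabby} if $\eta\colon Z\to L(Z)$ has a retraction. Every algebra for the lifting monad is flabby. When $\II$ is a dominance, this includes every type $L(Y)$; as flabby types are closed under products and retracts, it follows that cubes and simplices are flabby too.

\begin{theorem}\label{thm:flabby}
Over any interval, $\sigma_Z$ is inner anodyne for every flabby type $Z$. In particular, $C^{L(Z)}\to C^{Z_\bot}$ is an equivalence for every Segal type $C$.
\end{theorem}

\begin{IEEEproof}
Let $r$ be a retraction of $\eta$. We show that $\pi\colon L(Z)\to\II$ is tame with $n=1$. Put $e:\equiv\pi$ and
\[
(j,z)\oplus s:\equiv(s,\ \lambda\_.\,r(j,z)).
\]
Given $q:\T j$, we have $(j,z)=\eta(z(q))$ and so $r(j,z)=z(q)$. Hence $(j,z)\oplus j=(j,z)$. The other two conditions are immediate. Now apply Theorem~\ref{thm:tame} and Lemma~\ref{lem:sigma}.
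\end{IEEEproof}

Synthetic $\infty$-categories are closed under $L$ when $\II$ is a lattice with the disjunction property and Phoa's principle~\cite[Cor.~V.13]{PS}. In that setting, if $Z$ is a flabby $\infty$-category, then $L(Z)$ is its Sierpi\'nski cone among \emph{all} synthetic $\infty$-categories. Some hypothesis on $Z$ is needed, since the counterexample of~\cite{BSWY} has $Z=\T j$.

\subsection{Closed Segal types}\label{sec:closed}

Let $\EE$ be an $\infty$-topos with an interval $\II$ that is a lattice, and interpret type theory in $\EE$ as in~\cite{Shulman}. A type or map is \emph{closed} if it lives in $\EE$ itself, rather than in a slice. A closed map $\Gamma\to\II$ is tame if the data of Definition~\ref{def:tame} exist in $\EE$.

\begin{definition}
We say that \emph{tame maps separate} if a morphism $U\to V$ of $\EE/\II$ is invertible as soon as $\Map_{/\II}(\Gamma,U)\to\Map_{/\II}(\Gamma,V)$ is an equivalence for every tame $\Gamma\to\II$.
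\end{definition}

\begin{theorem}[Main result]\label{thm:closed}
Suppose that tame maps separate, and let $p\colon Y\to X$ be a closed inner map. Then the statement ``$\sigma_Z\perp p$ for all types $Z$'' is valid in $\EE$. In particular, every closed Segal type is Sierpi\'nski complete, and so is the fibre of $p$ over any $x:X$ in any context.
\end{theorem}

\begin{IEEEproof}
As $j$ ranges over $\II$, the gap maps of $h_j$ and $p$ form a morphism $G$ of $\EE/\II$. Let $j\colon\Gamma\to\II$ be tame, and write $h[j]$ as $B\into A$. Applying $\Map_{/\II}(\Gamma,-)$ to $G$ gives
\[
\Map(A,Y)\to\Map(B,Y)\times_{\Map(B,X)}\Map(A,X).
\]
This is the map on global sections induced by the gap map of $h[j]$ and $p$. It is an equivalence by Theorem~\ref{thm:tame}.

Thus $G$ is invertible, which says that ``$h_j\perp p$ for all $j:\II$'' is valid. Corollary~\ref{cor:based} gives the first claim. The others follow because right orthogonality is stable under pullback.
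\end{IEEEproof}

\begin{theorem}\label{thm:models}
Tame maps separate in each of the following cases.
\begin{enumerate}
\item The lattice $\II$ satisfies Phoa's principle, its only global points are $0$ and $1$, and the functors $\Map(\II^m,-)$ jointly reflect equivalences.
\item $\EE$ is the $\infty$-topos of simplicial objects in an $\infty$-topos $\mathcal B$, and $\II=\Delta^1$.
\item $\EE$ is a subtopos of an $\infty$-topos in which tame maps separate, with the induced interval.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
(1) Maps from cubes separate in $\EE/\II$, so it suffices to show that each closed $j\colon\II^m\to\II$ is tame. By Phoa's principle and induction on $m$,
\[
\textstyle j(x)=\bigsqcup_{S\subseteq\{1,\dots,m\}}\bigl(j(1_S)\sqcap\bigsqcap_{l\in S}x_l\bigr),
\]
where $1_S$ is the vertex with support $S$. Each $j(1_S)$ is a global point, hence $0$ or $1$. So Lemma~\ref{lem:poly} applies.

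(2) The objects $K\times\Delta^m$, for $K\in\mathcal B$, jointly detect equivalences. A map $K\times\Delta^m\to\Delta^1$ is a map from $K$ to a finite constant object. After splitting $K$ into finitely many summands, we may therefore assume that it is $0$, $1$, or a coordinate $x_k$ of $\Delta^m=\{x_1\sqsupseteq\dots\sqsupseteq x_m\}$. The two constants are tame with $\gamma\oplus s=\gamma$ and $n=0,1$ respectively. The coordinate $x_k$ is tame with $n=1$, where $\oplus$ joins $s$ to $x_1,\dots,x_k$.

(3) The left exact reflector $a$ preserves tameness. For $U$ over $a\II$ in the subtopos, we have
\[
\Map_{/\II}(\Gamma,U\times_{a\II}\II)\simeq\Map_{/a\II}(a\Gamma,U).
\]
So if the tame maps of the subtopos see $U\to V$ as invertible, its pullback along $\II\to a\II$ is invertible. Applying $a$ recovers $U\to V$.
\end{IEEEproof}

The last two assumptions of (1) are axioms of triangulated type theory~\cite{GWB24,GWB26}. All three hold in its intended model, Dedekind cubical spaces. We do not require the Segal type to be simplicial or Rezk complete.

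\subsection{A converse for presheaf models}\label{sec:converse}

Let $\CC$ be a small full subcategory of the category of non-empty sober dcpos and Scott-continuous maps. Assume that it contains the chains $[0]$ and $[1]$. Here \emph{sober} means that every irreducible Scott-closed set has a greatest element; finite posets and continuous dcpos are sober. Let $\EE$ be the $\infty$-topos of presheaves on $\CC$. For any dcpo $P$, let $N(P)$ be the presheaf of continuous maps into $P$. We take $\II=N[1]$, so that $\Delta^2=N[2]$.

\begin{definition}
A Scott-open set $U\subseteq P$ is \emph{finitely covered} if there are open sets $V_1,\dots,V_n$ with union $U$, and continuous maps $g_k\colon P\to P$ with image in $U$, such that $g_k(x)\le x$ for all $x\in V_k$.
\end{definition}

For example, a finite union of sets ${\uparrow}c_k$ with each $c_k$ compact is finitely covered: take $g_k$ constant at $c_k$.

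We now set up a source of closed counterexamples. Fix $P\in\CC$ and an open set $U\subseteq P$, classified by $j\colon N(P)\to\II$. Write $h[j]$ as $B\into A$. Then $A=N(Q)$, where
\[
Q=\{(x,\varepsilon)\in P\times[1]\mid\varepsilon=0\text{ or }x\in U\}.
\]
An element of $A(R)$ is a pair $(f,V)$ of a continuous map $f\colon R\to P$ and an open set $V\subseteq f^{-1}U$. It lies in $B(R)$ when $V=\emptyset$ or $f(R)\subseteq U$.

Order $A(R)$ pointwise. Given a chain $(f_0,V_0)\le\dots\le(f_n,V_n)$ in $A(R)$ and a continuous map $l\colon R\to[n]$, define their \emph{splice} to be
\[
\bigl(r\mapsto f_{l(r)}(r),\ \{r\mid r\in V_{l(r)}\}\bigr)\in A(R).
\]

\begin{lemma}\label{lem:splice}
Let $X$ be a subpresheaf with $B\subseteq X\subseteq A$ that is closed under splices of chains. Then $X$ is a closed Segal set. If it is Sierpi\'nski complete, then $X=A$.
\end{lemma}

\begin{IEEEproof}
Let $R\in\CC$. Since $[0]\in\CC$, a map $N(R)\times N[n]\to A$ is given by composition with a function $R\times[n]\to Q$. This function is monotone because $[1]\in\CC$, and it is continuous on each $R\times\{m\}$ because $R\in\CC$. So such maps correspond to chains of $n+1$ elements of $A(R)$.

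The values of the map are the splices of restrictions of the chain. Hence it factors through $X$ exactly when the chain lies in $X(R)$. As $\Lambda$ is two copies of $\II$ glued at a point, both $X^{\Delta^2}(R)$ and $X^\Lambda(R)$ are the set of chains of three elements of $X(R)$. So $X$ is Segal.

If $X$ is Sierpi\'nski complete, it is $h[j]$-local by Corollary~\ref{cor:based} and (L3). So $B\into X$ extends to a map $A\to X$. The composite $A\to X\into A$ fixes every point, because $B([0])=A([0])$. A map $N(Q)\to N(Q)$ is determined by its effect on points, so the composite is the identity and $X=A$.
\end{IEEEproof}

\begin{theorem}\label{thm:converse}
For presheaves on $\CC$, the following are equivalent.
\begin{enumerate}
\item Tame maps separate.
\item Every closed Segal type is Sierpi\'nski complete.
\item Every closed Segal set is Sierpi\'nski complete.
\item Every $P\in\CC$ has binary joins, and all its Scott-open subsets are finitely covered.
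\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Theorem~\ref{thm:closed} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial.

(4)$\Rightarrow$(1). Maps from representables separate in $\EE/\II$. Let $j\colon N(P)\to\II$ classify $U$, and let $V_k,g_k$ be a finite covering of $U$. Let $e_k$ classify $V_k$. For $x\in P$ and $s\in[1]^n$, put
\[
\textstyle x\oplus s=x\vee\bigvee_{k:\,s_k=1}g_k(x).
\]
This is continuous, since binary joins in a dcpo are continuous. We have $x\oplus e(x)=x$, and $x\oplus s\in U$ whenever some $s_k=1$. So $j$ is tame.

(3)$\Rightarrow$(4), \emph{binary joins.} Let $x,y\in P$. Let $S$ be the set of their common upper bounds and $M$ the set of lower bounds of $S$. Then $M$ is Scott-closed and contains $x$ and $y$. We claim:
\begin{quote}
If $a\in M$ and an open set $U$ meets $M$, then some element of $M\cap U$ lies above $a$.
\end{quote}
Suppose not, and pick $c\in M\cap U$. Form $B\into A$ from this $U$. Call $(f,V)\in A(R)$ \emph{bad} if there are elements $r$, $r'$ and $(r_b)_{b\in S}$ of $R$ such that, for all $b\in S$,
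\[
a\le f(r),\qquad r'\in V,\qquad r,r'\le r_b,\qquad f(r_b)\le b .
\]
(The first two conditions are imposed even if $S$ is empty.) If a restriction of a pair is bad, so is the pair. So the pairs that are not bad form a subpresheaf $X$.

A pair with $V=\emptyset$ is not bad. Nor is a pair with $f(R)\subseteq U$, since $f(r)$ would be an element of $M\cap U$ above $a$. Thus $B\subseteq X$.

Suppose that the splice of a chain $(f_m,V_m)_m$ along $l$ is bad, with witnesses $r,r',r_b$. Let $m=\max(l(r),l(r'))$. Then $m\le l(r_b)$ for every $b$, and so
\begin{gather*}
a\le f_{l(r)}(r)\le f_m(r),\qquad r'\in V_{l(r')}\subseteq V_m,\\
f_m(r_b)\le f_{l(r_b)}(r_b)\le b .
\end{gather*}
Hence $(f_m,V_m)$ is bad. So $X$ is closed under splices, and $X=A$ by Lemma~\ref{lem:splice}. But $(\mathrm{id},U)\in A(P)$ is bad, with $r=a$, $r'=c$ and $r_b=b$. This contradiction proves the claim.

If open sets $U$ and $U'$ both meet $M$, apply the claim with $a\in M\cap U'$ to see that $U\cap U'$ meets $M$. So $M$ is irreducible. By sobriety it has a greatest element, which is the join of $x$ and $y$.

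(3)$\Rightarrow$(4), \emph{finite coverings.} Fix an open set $U\subseteq P$. Let $X(R)$ consist of the pairs $(f,V)$ for which there are finitely many open sets $W_k\subseteq R$ covering $V$, and continuous maps $g_k\colon R\to P$ with image in $U$, such that $g_k\le f$ on $W_k$. This is a subpresheaf of $A$. It contains $B$: use the empty family if $V=\emptyset$, and $W_1=R$, $g_1=f$ if $f(R)\subseteq U$.

Let $(W^m_k,g^m_k)_k$ be witnesses for the $m$-th term of a chain in $X(R)$. Then the open sets $W^m_k\cap\{r\mid l(r)\geq m\}$, with the same maps $g^m_k$, are witnesses for the splice along $l$. So $X=A$ by Lemma~\ref{lem:splice}.

In particular, $(\mathrm{id},U)\in X(P)$. Its witnesses satisfy $W_k\subseteq U$, because $U$ is upward closed and $g_k(x)\le x$ on $W_k$. They therefore form a finite covering of $U$.
\end{IEEEproof}

\begin{corollary}
If $\CC$ consists of finite posets, then all closed Segal types are Sierpi\'nski complete if and only if every object of $\CC$ has binary joins.
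\end{corollary}

\begin{example}
The conclusion fails for presheaves on all non-empty finite posets, and on all finite posets with a least element.

It holds for $\CC=\{[0],[1],\omega+1\}$, since each non-empty open set there is ${\uparrow}c$ with $c$ compact. By Theorem~\ref{thm:models}(3), it then holds for sheaves on $\omega+1$, as in the model $\mathcal H$ of Fiore and Rosolini~\cite{FR}.

It fails whenever $\CC$ contains the powerset of $\omega$. Indeed, a minimal element of a finitely covered set is some $g_k(\emptyset)$, whereas the open set of non-empty subsets has infinitely many minimal elements.
\end{example}

\section{Main results on the interval}\label{sec:interval}

We return to type theory over an arbitrary interval. Let $\Sie$ be the subuniverse of based Segal, or equivalently Sierpi\'nski complete, types. Recall that the types local for a small family of maps form an accessible reflective subuniverse~\cite{RSS}.

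\subsection{Existence of a subuniverse}

\begin{definition}
A reflective subuniverse $\mathcal R$ is \emph{conical} if it is closed under $L$ and every $C\in\mathcal R$ is $\sigma_Z$-local for every $Z\in\mathcal R$.
\end{definition}

This is the conclusion of Pugh and Sterling's main corollary. For $f\colon B\to A$ and $\alpha\colon A\to\II$, write $f^\alpha$ for the pullback of $f$ to the subtype $\{a\mid\T{\alpha a}\}$. The next lemma is due to Fiore~\cite[Lemma~IV.5]{PS}, whose argument gives both directions.

\begin{lemma}\label{lem:fiore}
Suppose that $\II$ is $f$-local. Then $L(X)$ is $f$-local if and only if $X$ is $f^\alpha$-local for all $\alpha$.
\end{lemma}

\begin{IEEEproof}
We have $L(X)^A\simeq\sum_{\alpha:\II^A}X^{\{a\mid\T{\alpha a}\}}$. Under this equivalence, restriction along $f$ lies over the equivalence $\II^f$, and its action on fibres is restriction along $f^\alpha$.
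\end{IEEEproof}

\begin{lemma}\label{lem:dominance}
If $\II\in\Sie$, then $\II$ is a dominance and $L(\II)\in\Sie$.
\end{lemma}

\begin{IEEEproof}
The maps $i\mapsto i$ and $i\mapsto i\sqcap j$ from $L\T j$ to $\II$ agree on $\T j_\bot$, so they are equal. Thus $\II$ is conservative.

Let $b\colon\T j\to\II$. Define a map $\T j_\bot\to\II$ to be $0$ when $i=0$ and $i\sqcap b$ when $j=1$, and extend it to $u\colon\II/j\to\II$. Uniqueness of extensions gives $u(i)=u(i)\sqcap i$, so $u(j)\sqsubseteq j$. When $j=1$ we have $u(j)=b$. Hence $\T{u(j)}$ is equivalent to $\sum_{p:\T j}\T{b(p)}$.

The map $(j,b)\mapsto(j,u(j))$ is an equivalence $L(\II)\simeq\Delta^2$, with inverse $(j,k)\mapsto(j,\lambda\_.k)$. Finally, $\Delta^2$ is a retract of $\II^2$, and local types are closed under products and retracts.
\end{IEEEproof}

\begin{theorem}\label{thm:exists}
A conical subuniverse exists if and only if $\II$ is based Segal. In that case $\WW:\equiv\{X\mid L(X)\in\Sie\}$ is the largest one, and it is accessible.
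\end{theorem}

\begin{IEEEproof}
Let $\mathcal R$ be conical. It contains $\II=L(1)$, and so it contains each identity type $\T j$. Its members are therefore $\sigma_{\T j}$-local, hence $h_j$-local. Thus $\mathcal R\subseteq\Sie$. It follows that $\II\in\Sie$ and $\mathcal R\subseteq\WW$.

Conversely, suppose that $\II\in\Sie$. We stabilise the left class under open pullback, as suggested in~\cite[Remark~V.14]{PS}. By Lemma~\ref{lem:fiore}, $\WW$ consists of the types local for the small family $(h_j^\alpha)_{j,\alpha}$. So it is an accessible reflective subuniverse. Taking $\alpha=1$ shows that $\WW\subseteq\Sie$.

By Lemma~\ref{lem:dominance}, $\II\in\WW$ and $\II$ is a dominance. The latter implies that each $(h_j^\alpha)^\beta$ again has the form $h_j^{\alpha'}$. Lemma~\ref{lem:fiore}, applied to $f=h_j^\alpha$, now shows that $\WW$ is closed under $L$.
\end{IEEEproof}

\subsection{Closure of the Sierpi\'nski complete types}

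Consider the following law, for all $\alpha\colon\II\to\II$ and $j:\II$:
\begin{equation}\label{eq:D}
\T{\alpha(j)}\ \Longrightarrow\ \T j\ \lor\ \forall i\sqsubseteq j.\,\T{\alpha(i)}.\tag{D}
\end{equation}

\begin{lemma}\label{lem:hom}
Suppose that $\II$ is Segal, and let $a:\II$. Then every subset of $H:\equiv\{\beta:\II^\II\mid\beta(0)=a\land\beta(1)=1\}$ is based Segal.
\end{lemma}

\begin{IEEEproof}
A path in $H$ is a map $q\colon\II^2\to\II$ with $q(s,0)=a$ and $q(s,1)=1$. The maps $\Delta^2\to\II$ sending $(s,t)$ to $q(s,t)$ and to $q(1,t)$ agree on $\Lambda$, so $q(k,k)=q(1,k)$. The maps sending $(s,t)$ to $q(t,s)$ and to $q(0,s)$ also agree on $\Lambda$, so $q(k,k)=q(0,k)$. Thus the endpoints of any path in $H$ are equal.

Now let $u$ be a map to $H$ from $\T j_\bot$ or from $\II/j$. The path $k\mapsto u(i\sqcap k)$ shows that $u(i)=u(0)$. So all such maps are constant, and the claim follows.
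\end{IEEEproof}

\begin{theorem}\label{thm:closure}
Over any interval, the following are equivalent.
\begin{enumerate}
\item $\Sie$ is closed under $L$.
\item The based Segal sets are closed under $L$.
\item $\II$ is based Segal and satisfies \eqref{eq:D}.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
The functor $L$ preserves sets, so (1) implies (2). In the rest of the proof we write $h_j^\alpha$ as $V\into U$, where $U=\{i\sqsubseteq j\mid\T{\alpha i}\}$ and $V=U\cap\T j_\bot$.

(2)$\Rightarrow$(3). The interval $\II=L(1)$ is based Segal. By Lemma~\ref{lem:fiore}, every based Segal set is $h_j^\alpha$-local. Let $\alpha\colon\II\to\II$ and $j$ satisfy $\T{\alpha j}$. Take $H$ as in Lemma~\ref{lem:hom} with $a=\alpha(0)$, and put
\[
H':\equiv\{\beta\in H\mid\T j\lor\beta=\lambda\_.1\}.
\]
Define $\varphi\colon U\to H$ by $\varphi(i):\equiv\alpha(i\sqcap-)$. It maps $V$ into $H'$, since $\varphi(0)=\lambda\_.1$ when $0\in U$.

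As $H'$ is $h_j^\alpha$-local, the restriction of $\varphi$ to $V$ extends to a map $U\to H'$. As $H$ is $h_j^\alpha$-local, this extension equals $\varphi$. Hence $\varphi(j)\in H'$, which is \eqref{eq:D}.

(3)$\Rightarrow$(1). Let $X\in\Sie$ and $\alpha\colon\II/j\to\II$. By Lemma~\ref{lem:fiore}, it suffices to show that $X$ is local for $V\into U$. Put
\[
U':\equiv\{i\sqsubseteq j\mid\forall k\sqsubseteq i.\,\T{\alpha k}\}.
\]
Apply \eqref{eq:D} to $\alpha(-\sqcap j)$ at a point $i\in U$. Either $i\in U'$, or $i=1$, in which case $j=1$ and $i\in V$. So $U=V\cup U'$.

The sets $V\cap U'=\T j_\bot\cap U'$ and $U'$ are downward closed in $\II$, and they agree at $0$ and at $1$. Lemma~\ref{lem:contraction} therefore applies to the family of implications $(i\in V\cap U')\to(i\in U')$ and to $p\colon X\to1$; its orthogonality hypotheses hold by (L3). So $X$ is local for $V\cap U'\into U'$, and (L4) completes the proof.
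\end{IEEEproof}

\begin{corollary}\label{cor:phoa}
Let $\II$ be a lattice satisfying Phoa's principle. A conical subuniverse exists if and only if $\II$ is a dominance. The subuniverse $\Sie$ is conical if and only if $\II$ is a dominance with the disjunction property.
\end{corollary}

\begin{IEEEproof}
A lattice that is a dominance and satisfies Phoa's principle is based Segal~\cite[Thm.~V.6]{PS}. The converse is Lemma~\ref{lem:dominance}. By Theorems~\ref{thm:exists} and~\ref{thm:closure}, it remains to compare \eqref{eq:D} with the disjunction property.

Taking $\alpha=a\sqcup-$ in \eqref{eq:D} gives the disjunction property. Conversely, if $\alpha(0)\sqcup(j\sqcap\alpha(1))=1$, the disjunction property gives $j=1$ or $\alpha(0)=1$. In the second case $\alpha$ is constantly $1$.
\end{IEEEproof}

So the disjunction property is necessary for the subuniverse chosen in~\cite{PS}, but not for the existence of a conical one. Joins and Phoa's principle are necessary for neither, as our last example shows.

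\begin{example}
Consider presheaves on the cartesian cubes with one connection~\cite{CS}. A map $\II^m\to\II$ is $0$ or a monomial $x_S=\bigsqcap_{l\in S}x_l$. There are no internal binary joins: the least upper bound of two distinct variables is $1$, and this is not stable under the diagonal. Phoa's principle, in its join-free form $\II^\II\cong\Delta^2$, fails because no term $\alpha(x,t)$ has $\alpha(x,0)=x$ and $\alpha(x,1)=1$.

Law \eqref{eq:D} holds. Indeed, $\alpha(x,j(x))=1$ forces either $\alpha=1$, or $\alpha=t$ and $j=1$.

To see that $\II$ is based Segal, we check that $h[j]$ induces a bijection on maps into $\II$ for each $j\colon\II^m\to\II$. For $j=0$, the map $h[j]$ is invertible. For $j=x_S$, the maps out of its codomain are the terms invariant under $t\mapsto t\sqcap x_S$. These are the terms $u(x)$ and the terms $t\sqcap x_S\sqcap x_T$ with $T\cap S=\emptyset$. The maps out of its domain are pairs of terms on the faces $t=0$ and $x_S=1$ that agree on the intersection. These are the pairs $(u,u|_{x_S=1})$ and $(0,t\sqcap x_T)$. Restriction matches the two lists bijectively.

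Hence $\Sie$ is conical in this model, by Theorem~\ref{thm:closure}.
\end{example}

\section{Conclusions and future work}

In the simplicial and Dedekind cubical models, every closed Segal type is Sierpi\'nski complete (Theorems~\ref{thm:closed} and~\ref{thm:models}). Restricting attention to Sierpi\'nski complete types therefore discards no closed $\infty$-category, and no fibre of a closed inner map. Over any interval, the restriction is unnecessary for cones on flabby types (Theorem~\ref{thm:flabby}).

Two of our results are not known to be exact. We proved that separation by tame maps is necessary only for presheaves on sober dcpos, and we do not know whether it is necessary in an arbitrary $\infty$-topos. We also have no description of all the types $Z$ for which $\sigma_Z$ is inner anodyne. Flabbiness is sufficient but not necessary, as the empty type shows when $\II$ is conservative.

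\begin{thebibliography}{99}
\bibitem{PS} L.~Pugh and J.~Sterling, ``When is the partial map classifier a Sierpi\'nski cone?'' in \emph{LICS}, 2025, arXiv:2504.06789.
\bibitem{BSWY} F.~Bakke, J.~Sterling, M.~D. Williams, and L.~Ye, ``The synthetic Sierpi\'nski cone,'' 2026, arXiv:2605.00773.
\bibitem{RS} E.~Riehl and M.~Shulman, ``A type theory for synthetic $\infty$-categories,'' \emph{Higher Structures}, vol.~1, 2017.
\bibitem{GWB24} D.~Gratzer, J.~Weinberger, and U.~Buchholtz, ``Directed univalence in simplicial homotopy type theory,'' 2024, arXiv:2407.09146.
\bibitem{GWB26} D.~Gratzer, J.~Weinberger, and U.~Buchholtz, ``The $\infty$-category of $\infty$-categories in simplicial type theory,'' 2026, arXiv:2602.02218.
\bibitem{Kerodon} J.~Lurie, \emph{Kerodon}, \url{https://kerodon.net}.
\bibitem{HTT} J.~Lurie, \emph{Higher Topos Theory}. Princeton University Press, 2009.
\bibitem{HA} J.~Lurie, \emph{Higher Algebra}, 2017.
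\bibitem{JKL} T.~de~Jong, N.~Kraus, and A.~Ljungstr\"om, ``The Leibniz adjunction in homotopy type theory, with an application to simplicial type theory,'' 2026, arXiv:2601.21843.
\bibitem{HoTT} The Univalent Foundations Program, \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}, 2013.
\bibitem{RSS} E.~Rijke, M.~Shulman, and B.~Spitters, ``Modalities in homotopy type theory,'' \emph{Logical Methods in Computer Science}, vol.~16, 2020.
\bibitem{BW} U.~Buchholtz and J.~Weinberger, ``Synthetic fibered $(\infty,1)$-category theory,'' \emph{Higher Structures}, vol.~7, 2023.
\bibitem{Escardo} M.~H. Escard\'o, ``Injective types in univalent mathematics,'' 2019, arXiv:1903.01211.
\bibitem{Shulman} M.~Shulman, ``All $(\infty,1)$-toposes have strict univalent universes,'' 2019, arXiv:1904.07004.
\bibitem{FR} M.~Fiore and G.~Rosolini, ``Two models of synthetic domain theory,'' \emph{Journal of Pure and Applied Algebra}, vol.~116, 1997.
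\bibitem{CS} E.~Cavallo and C.~Sattler, ``Relative elegance and cartesian cubes with one connection,'' 2022, arXiv:2211.14801.
\end{thebibliography}

\end{document}
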